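# Logarithmic and complex constant term identities: proofs, q-analogues and arbitrary root systems

Claude

*Autonomous unpublished manuscript*

## 1. Previously known results

Let $n=2m+1$, $K=2k+1$ and $\Delta(X)=\prod_{i<j}(x_i-x_j)$. The main theorem of Chappell, Lascoux, Warnaar and Zudilin [CLWZ, Theorems 1.3 and 5.3] is the logarithmic Morris identity

$$
\mathrm{CT}\Big[\Delta(X)\prod_{i=1}^n x_i^{-m}(1-x_i)^a\Big(1-\frac1{x_i}\Big)^b\prod_{l=1}^m\log\Big(1-\frac{x_{2l}}{x_{2l-1}}\Big)\prod_{i\ne j}\Big(1-\frac{x_i}{x_j}\Big)^k\Big]
=\frac1{n!!}\prod_{i=0}^{n-1}\frac{(2a+2b+iK)!!\,((i+1)K)!!}{(2a+iK)!!\,(2b+iK)!!\,K!!}.\tag{1}
$$

Their proof is **conditional** on a conjectured complex Morris identity, which they prove only for $n=3$.

The case $a=b=0$ of (1) is a conjecture of Adamović and Milas, who proved it for $n=3$ [AM1]. For general $n$ they evaluated such constant terms up to an undetermined constant [AM2].

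The paper [CLWZ] also proves analogues for $G_2$ and conjectures a complex $BC_n$ identity. Its authors state their belief that $q$-analogues of (1) do not exist, and suggest that elegant logarithmic identities are confined to $A_{2m}$ and $G_2$. I know of no later progress on these questions.

This paper proves the following.

* Identity (1) holds unconditionally. It is the limit of a $q$-identity valid for all $n$, odd or even (Theorem 1).
* There are $q$-logarithmic identities for every reduced irreducible root system (Theorem 2).
* The complex Morris conjecture holds, as does the complex $BC_n$ conjecture after two necessary corrections. Both are cases of one theorem on root systems (Theorem 3).

The main tool for Theorems 1 and 2 is an elliptic function identity for root systems (Proposition 5).

## 2. Statement of results

Fix $0<q<1$. Put $(z;Q)_\infty=\prod_{j\ge0}(1-Q^jz)$ and

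$$(z;Q)_c=\frac{(z;Q)_\infty}{(Q^cz;Q)_\infty},\qquad \Gamma_Q(c)=(1-Q)^{1-c}(Q;Q)_{c-1},\qquad \varpi=\Gamma_{q^2}(\tfrac12)^2 .$$

Write $\{j\}=(1-q^j)/(1-q)$ and $\{j\}!!=\{j\}\{j-2\}\cdots$, with $\{0\}!!=1$. For $\eta\in\{0,1\}$ define the $q$-logarithms

$$L_\eta(z)=\sum_{0<r\in\mathbb Z+\eta/2}\frac{q^{-1}-q}{q^{-r}-q^r}\,z^r,\qquad \widetilde L_\eta(z)=\tfrac12\big(L_\eta(z)-L_\eta(1/z)\big).$$

As $q\to1$ we have $\varpi\to\pi$ and, coefficientwise,

$$L_0(z)\to\ell_0(z)=-\log(1-z),\qquad L_1(z)\to\ell_1(z)=\log\frac{1+z^{1/2}}{1-z^{1/2}}.$$

**Theorem 1.** Let $n\ge2$, $m=\lfloor n/2\rfloor$, $a,b,k\in\mathbb Z_{\ge0}$ and $K=2k+1$. Put $\mathcal L=-L_0$ for odd $n$ and $\mathcal L=L_1$ for even $n$. Then

$$
\begin{aligned}
&\mathrm{CT}\Big[\Delta(X)\prod_{i=1}^n x_i^{-(n-1)/2}(x_i;q^2)_a(q^2/x_i;q^2)_b\prod_{l=1}^m\mathcal L\Big(\frac{x_{2l}}{x_{2l-1}}\Big)\prod_{i\ne j}(qx_i/x_j;q^2)_k\Big]\\
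&\quad=m!\,(1+q)^m q^{(\binom n2-3m)/4}\prod_{i=0}^{n-1}\frac{\{K\}}{\{(i+1)K\}}\cdot\frac{\{2a+2b+iK\}!!\,\{(i+1)K\}!!}{\{2a+iK\}!!\,\{2b+iK\}!!\,\{K\}!!}.
\end{aligned}
$$

For odd $n$, the limit $q\to1$ is (1).

### Root systems

Root systems are reduced and lie in a Euclidean space $V$. Put $e^\mu(v)=e^{\mathrm i\langle\mu,v\rangle}$. All functions on $V$ below are periodic under a Weyl-stable lattice, and CT denotes the mean value. For an absolutely convergent Fourier series this is the constant term.

Call a root system $\Psi$ *$B_2$-free* if its components have types $A,D,E,G_2$. A *frame* of such a $\Psi$ is a maximal set $B=\{\beta_1,\dots,\beta_M\}$ of mutually orthogonal roots. Let $\Psi_B^+$ be the set of roots $\alpha$ for which the first nonzero $\langle\alpha,\beta_j\rangle$ is positive.

In types $B_n,C_n,F_4$, the long roots and the short roots each form a $B_2$-free system. A *frame* is then the union of a frame of each, and $\Psi_B^+$ is the union of the two corresponding sets.

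In all cases put $\varepsilon(B)=(-1)^{|\Psi^+\setminus\Psi_B^+|}$. Frames and their signs are essentially Herb's two-structures [He]; see also [EMR].

Let $M=|B|$, and let $\nu$ be the number of frames contained in $\Psi^+$. With $m=\lfloor n/2\rfloor$ and $\nu_n=n!/(2^mm!)$, their values are:

| $\Psi$ | $A_{n-1}$ | $D_n$ | $B_n,C_n$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ | $A_1^n$ |
|---|---|---|---|---|---|---|---|---|---|
| $M$ | $m$ | $2m$ | $n+2m$ | 4 | 7 | 8 | 8 | 2 | $n$ |
| $\nu$ | $\nu_n$ | $\nu_n$ | $\nu_n$ | 135 | 135 | 2025 | 9 | 3 | 1 |

For $\Psi$ in this table, put $\eta=0$ in type $A_{2j}$ and $\eta=1$ otherwise. Set

$$N=|\Psi^+|,\qquad \delta=\prod_{\alpha\in\Psi^+}(e^{\alpha/2}-e^{-\alpha/2}),\qquad C(B)=\frac{\varepsilon(B)}{\nu}\,q^{(N-3M)/4}\Big(\frac\varpi2\Big)^M .$$

**Theorem 2.** Let $\Phi$ be irreducible with Weyl group $W$. Let $c:\Phi\to\{\frac12,1,\frac32,\dots\}$ be $W$-invariant, and suppose $\Psi=\{\alpha:c_\alpha\notin\mathbb Z\}$ is nonempty. Put $\rho_\alpha=\frac12\sum_{\beta\in\Phi^+}c_\beta\langle\beta,\alpha^\vee\rangle$. For every frame $B$ of $\Psi$,

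$$
\begin{aligned}
&\mathrm{CT}\Big[\delta\prod_{\beta\in B}\widetilde L_\eta(e^{-\beta})\prod_{\alpha\in\Psi}(qe^\alpha;q^2)_{c_\alpha-\frac12}\prod_{\alpha\in\Phi\setminus\Psi}(e^\alpha;q^2)_{c_\alpha}\Big]\\
&\qquad=C(B)\,|W|\prod_{\alpha\in\Phi^+}\frac{\Gamma_{q^2}(\rho_\alpha+c_\alpha)\,\Gamma_{q^2}(\rho_\alpha-c_\alpha+1)}{\Gamma_{q^2}(\rho_\alpha)\,\Gamma_{q^2}(\rho_\alpha+1)}.
\end{aligned}\tag{2}
$$

Unless $\Psi$ has type $B_n$, $C_n$ or $F_4$, one may replace $\widetilde L_\eta$ by $L_\eta$, and the left side is then a finite sum.

In particular, if $\Phi=\Psi$ has type $A$, $D$, $E$ or $G_2$ and degrees $d_i$, then for $K=2k+1$

$$\mathrm{CT}\Big[\delta\prod_{\beta\in B}\ell_\eta(e^{-\beta})\prod_{\alpha\in\Phi}(1-e^\alpha)^k\Big]=\frac{\varepsilon(B)}\nu\prod_i\frac{(d_iK)!!}{K!!\,((d_i-1)K)!!}.\tag{3}$$

The logarithmic $G_2$ identities of [CLWZ] correspond to $\Phi=G_2$, $\Psi=A_2$ and $q\to1$.

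### Complex identities

Call $S\subset\Psi$ *balanced* if it contains exactly one root from each pair $\pm\alpha$ and $\sum_{\alpha\in S}\alpha=0$. For $u\in\mathbb C$ write $c=u/2$ and $x=\cos(\pi u/2)$. Write $z!=\Gamma(1+z)$, and use principal powers.

**Theorem 3.** Let $\Psi$ have $M_0$ even degrees, and let $S\subset\Psi$ be balanced. There is a polynomial $P_S\in\mathbb Q[y]$ with $P_S(1)=1$ such that

$$\mathrm{CT}\Big[f\prod_{\alpha\in S}(1-e^\alpha)^u\Big]=x^{M_0}P_S(x^2)\;\mathrm{CT}\Big[f\prod_{\alpha\in\Psi^+}|1-e^\alpha|^u\Big]\tag{4}$$

for every Weyl-invariant Laurent polynomial $f$, whenever the function on the right is integrable. If $\Psi$ is simply laced, then $P_S'(1)=(|\Psi^+|-3M_0)/6$. In particular:

**(a)** For $\Psi$ irreducible, $f=1$ and $\operatorname{Re}u>-2/\max d_i$, the value of (4) is
$$x^{M_0}P_S(x^2)\prod_i\frac{(d_ic)!}{c!\,((d_i-1)c)!}.$$

**(b)** Let $\Psi=A_{n-1}$ with $n=2m+1$, let $f=\prod_i(1-x_i)^a(1-1/x_i)^b$, and let $\operatorname{Re}u>-2/n$. The value is
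$$x^mP_S(x^2)\prod_{i=0}^{n-1}\frac{(a+b+ic)!\,((i+1)c)!}{(a+ic)!\,(b+ic)!\,c!}.$$
Now take $S=\{\tau_{ij}(e_i-e_j):i<j\}$, where $\tau_{ij}=1$ if $j-i\le m$ and $\tau_{ij}=-1$ otherwise. Then $P_S(0)=1/(n-2)!!$ and $\deg P_S=\binom m2$.

**(c)** Let $\Psi=D_n$ with $n\ge4$ and $n\equiv\zeta\pmod 4$, $\zeta\in\{0,1\}$. Let
$$f=\prod_i(1-x_i)^a(1-x_i^{-1})^a(1-x_i^2)^b(1-x_i^{-2})^b,$$
and let $\operatorname{Re}u>-\min\{2/n,(2b+1)/(n-1)\}$. The value is
$$x^{n-\zeta}P_S(x^2)\prod_{i=0}^{n-1}\frac{((i+1)c)!\,(2a+2b+2ic)!\,(2b+2ic)!}{c!\,(a+b+ic)!\,(b+ic)!\,(a+2b+(n+i-1)c)!}.$$
For $n=4$, $P_S=1$. For $n=5$, $P_S$ is $(3+4y+8y^2)/15$ or $(4y-1)/3$, depending on $S$.

Part (b) proves [CLWZ, Conjecture 4.2]. Part (c) proves [CLWZ, Conjecture 7.3] with two corrections: the printed formula omits a factor $4^{n(a+2b)}$, and it lists only the first polynomial for $n=5$. I do not treat the further conjectured values of $P_n'(0)$ and $P_n''(1)$ in [CLWZ, §4].

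## 3. Frames

In this section and the next, $W$ is the Weyl group of $\Psi$. Let $r_\beta$ be the reflection in $\beta$, and put $\Psi_\beta=\Psi\cap\beta^\perp$.

Let $\mathcal C_0$ be the class of systems $A_{2j}$. Let $\mathcal C_1$ be the class of $B_2$-free systems with no component of type $A_{2j}$. Both classes include the empty system.

**Lemma 4.** Let $\Psi$ be $B_2$-free or of type $B_n,C_n,F_4$.

1. The sign $\varepsilon(B)$ does not depend on the ordering of $B$. It changes when one root of $B$ is negated, and $\varepsilon(wB)=\det(w)\varepsilon(B)$ for $w\in W$.
2. Any two frames are $W$-conjugate up to the signs of their elements.
3. If $\Psi\in\mathcal C_\eta$ and $\beta\in\Psi$, then $\Psi_\beta\in\mathcal C_\eta$ and $p:=\frac12(|\Psi^+|-|\Psi_\beta^+|-1)\equiv1-\eta\pmod 2$.

*Proof.* (1) For the first claim we may assume $\Psi$ is $B_2$-free. Interchange $\beta_j$ and $\beta_{j+1}$. The roots leaving $\Psi_B^+$ are those orthogonal to $\beta_1,\dots,\beta_{j-1}$ with $\langle\alpha,\beta_j\rangle>0>\langle\alpha,\beta_{j+1}\rangle$.

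The involution $-r_{\beta_j}r_{\beta_{j+1}}$ preserves this set. Its fixed points are the roots in one open quadrant of the plane spanned by $\beta_j,\beta_{j+1}$. That plane meets $\Psi$ in $A_1^2$ or $G_2$, so there are $0$ or $2$ fixed points. The set therefore has even size, and $\varepsilon(B)$ is unchanged.

Next, $\Psi^+_{wB}=w\Psi_B^+$, and as polynomials on $V$ we have $\prod_{\alpha\in\Psi_B^+}\alpha=\varepsilon(B)\prod_{\alpha\in\Psi^+}\alpha$. This gives $\varepsilon(wB)=\det(w)\varepsilon(B)$. Negating $\beta$ amounts to applying $r_\beta$ to the $B_2$-free frame containing it.

(2) For $B_2$-free $\Psi$, induct on the rank. A frame meets every component, and it contains both root lengths in a $G_2$ component. So any two frames contain conjugate roots, and we may assume they share a root $\beta$. Now apply induction to $\Psi_\beta$.

In $B_n$ and $C_n$, one of the two subsystems is $A_1^n$, which has only one frame up to signs. In $F_4$, the three short frames are, up to signs, $\{e_i\}$ and the two parity classes of $\frac12(\pm1,\pm1,\pm1,\pm1)$. The Weyl group of the long roots preserves each of these. So we can match the short frames first and then the long frames.

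(3) Removing the roots not orthogonal to $\beta$ changes its component as follows.

| component | $A_{n-1}$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ | $G_2$ |
|---|---|---|---|---|---|---|
| becomes | $A_{n-3}$ | $A_1\times D_{n-2}$ | $A_5$ | $D_6$ | $E_7$ | $A_1$ |
| $p$ | $n-2$ | $2n-4$ | 10 | 16 | 28 | 2 |

Here $A_{-1}=A_0=\emptyset$, $D_2=A_1^2$ and $D_3=A_3$. ∎

For $B_2$-free systems, this table and the double count $M\nu(\Psi)=\sum_{\beta\in\Psi^+}\nu(\Psi_\beta)$ give the table in §2. In types $B_n,C_n,F_4$, both subsystems lie in $\mathcal C_1$; the numbers $N,M$ add and $\nu$ multiplies. Iterating part 3 gives, for every $\Psi$ in the table of §2,

$$N-M\equiv 2M(1-\eta)\pmod 4.\tag{5}$$

## 4. An elliptic identity

Put $q=e^{-h}$, $z=e^{\mathrm i\phi}$ and $\theta(z)=(z;q^2)_\infty(q^2/z;q^2)_\infty$. Then $\theta(q^2z)=\theta(1/z)=-\theta(z)/z$. Define

$$s(\phi)=\mathrm iq^{1/4}z^{-1/2}\frac{\theta(z)}{\theta(qz)},\qquad \kappa=\frac1{s'(0)}=\frac{q^{-1/4}(1-q^2)}{\varpi},$$

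$$g_1=s,\qquad g_0=-\kappa\frac{d}{d\phi}\log\theta(qz).$$

These are odd meromorphic functions. The functional equation of $\theta$ gives

$$s(\phi+2\pi)=-s(\phi),\quad s(\phi+\mathrm ih)=\frac1{s(\phi)},\quad g_0(\phi+2\pi)=g_0(\phi),\quad g_0(\phi+2\mathrm ih)=g_0(\phi)+\mathrm i\kappa.\tag{6}$$

The poles of $g_\eta$ are simple and lie at $\phi_{jl}=2\pi j+(2l+1)\mathrm ih$ for $j,l\in\mathbb Z$. The residue there is $(-1)^j\kappa$ for $g_1$ and $-\kappa$ for $g_0$.

For $0\ne r\in\mathbb Z+\eta/2$, integrate $g_\eta(\phi)e^{-\mathrm ir\phi}$ around the rectangle with vertices $\pm\pi$, $\pm\pi+2\mathrm ih$. The Fourier coefficient $\hat g_\eta(r)$ then satisfies
$$(1-q^{-2r})\hat g_\eta(r)=(-1)^{1-\eta}\,\mathrm i\kappa q^{-r}.$$
Also $\hat g_0(0)=0$, since $g_0$ is odd. Hence, for real $\phi$,

$$g_\eta(\phi)=(-1)^{1-\eta}\,\frac{2\mathrm iq^{3/4}}{\varpi}\,\widetilde L_\eta(e^{-\mathrm i\phi}).\tag{7}$$

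Regard roots as linear functions on $V_{\mathbb C}$.

**Proposition 5.** Let $\Psi\in\mathcal C_\eta$, or let $\Psi$ have type $B_n,C_n,F_4$ and $\eta=1$. Then

$$\prod_{\alpha\in\Psi^+}s(\alpha)=\sum_{\text{frames }B\subset\Psi^+}t_B,\qquad\text{where } t_B=\varepsilon(B)\prod_{\beta\in B}g_\eta(\beta).\tag{8}$$

In type $A$, (8) is equivalent to the Kac–Wakimoto denominator formula proved by Zagier [Z]. In type $D_{2m}$ it is a Pfaffian evaluation of Rains. See [R, §2] for both. The following proof covers all types.

*Proof.* For $B_n,C_n,F_4$, multiply the identities for the long and the short roots. So let $\Psi\in\mathcal C_\eta$ and induct on the rank, the empty case being $1=1$. We may assume that $\Psi$ spans $V$. Call the two sides $D_\Psi$ and $R_\Psi$.

By Lemma 4(1), $t_B$ does not depend on the signs of the elements of $B$, and $wt_B=\det(w)t_{wB}$. Thus both sides are anti-invariant under $W$. Changing $\Psi^+$ multiplies both by the same sign.

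*Step 1: the poles cancel.* Both sides have at most simple poles, along the hyperplanes $H=\{\beta=\phi_{jl}\}$. Fix such an $H$ and choose
$$\Psi^+=\{\alpha:\langle\alpha,\beta\rangle>0\}\cup\Psi_\beta^+ .$$
The frames containing $\beta$ are the sets $\{\beta\}\cup B'$ with $B'$ a frame of $\Psi_\beta$, and $\varepsilon(\{\beta\}\cup B')=\varepsilon(B')$. So at a generic point of $H$, the residue of $R_\Psi$ in the coordinate $\beta$ is $(\operatorname{Res}_{\phi_{jl}}g_\eta)\,R_{\Psi_\beta}$.

The roots $\alpha\ne\beta$ with $\langle\alpha,\beta\rangle>0$ form $p$ pairs $\{\alpha,\,d\beta-\alpha\}$, where $d=\langle\alpha,\beta^\vee\rangle\in\{1,3\}$. Since $d$ is odd, (6) gives
$$s(\alpha)\,s(d\beta-\alpha)=(-1)^{j+1}\quad\text{on }H.$$
The residue of $D_\Psi$ is therefore $(-1)^{j+(j+1)p}\kappa\,D_{\Psi_\beta}$. By Lemma 4(3), this equals $(\operatorname{Res}_{\phi_{jl}}g_\eta)\,D_{\Psi_\beta}$.

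By induction the two residues agree. Hence $F=D_\Psi-R_\Psi$ is holomorphic outside an analytic set of codimension at least two, and so it is entire.

*Step 2: $F$ vanishes.* Let $Q^\vee$ be the coroot lattice. Since $F$ is entire and $4\pi Q^\vee$-periodic, it has an everywhere convergent expansion $\sum a_\mu e^\mu$.

For $y\in Q^\vee$, let $T$ be translation by $2\mathrm ihy$. By (6), $T^jF$ is a polynomial in $j$ of degree at most $M$. So $(T-1)^{M+1}F=0$, which means
$$(q^{2\langle\mu,y\rangle}-1)^{M+1}a_\mu=0 .$$
Thus $a_\mu=0$ for $\mu\ne0$. So $F$ is constant and anti-invariant, and hence zero. ∎

## 5. Proofs of Theorems 1 and 2

**Proposition 6.** Let $\Psi$ be in the table of §2, and let $B$ be a frame. For every continuous periodic function $f$ invariant under the Weyl group of $\Psi$,

$$\mathrm{CT}\Big[f\,\delta\prod_{\beta\in B}\widetilde L_\eta(e^{-\beta})\Big]=C(B)\;\mathrm{CT}\Big[f\prod_{\alpha\in\Psi}(e^\alpha;q^2)_{1/2}\Big].$$

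If $\Psi$ is $B_2$-free, $\widetilde L_\eta$ may be replaced by $L_\eta$.

*Proof.* From the definitions,
$$(z;q^2)_{1/2}\,(1/z;q^2)_{1/2}=-\mathrm iq^{-1/4}(z^{1/2}-z^{-1/2})\,s(\phi).$$
By (8), the constant term on the right is therefore $(-\mathrm i)^Nq^{-N/4}\sum_{B'}\mathrm{CT}[f\delta\,t_{B'}]$.

Since $w(f\delta\,t_B)=f\delta\,t_{wB}$, Lemma 4(2) shows that all $\nu$ summands equal $\mathrm{CT}[f\delta\,t_B]$. Now substitute (7). The resulting phase is $(-\mathrm i)^{N-M}(-1)^{M(1-\eta)}$, which is $1$ by (5). The remaining factors give $1/C(B)$.

If the roots of $B$ are mutually orthogonal, then $r_\beta$ negates $\delta$ and fixes the other roots of $B$. So $L_\eta(e^{-\beta})$ and $-L_\eta(e^\beta)$ contribute equally, for each $\beta\in B$ in turn. ∎

We combine this with the identity

$$(z;q^2)_{1/2}\,(qz;q^2)_k=(z;q^2)_{k+1/2}.\tag{9}$$

In the rest of this section $Q=q^2$.

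### Proof of Theorem 1

The $q$-Morris identity of Habsieger [Ha] and Kadell [Ka] states that, for integers $a,b,c\ge0$,

$$\mathrm{CT}\prod_i(x_i;Q)_a(Q/x_i;Q)_b\prod_{i<j}(x_i/x_j;Q)_c(Qx_j/x_i;Q)_c=\Pi(c),$$

where
$$\Pi(c)=\prod_{i=0}^{n-1}\frac{(Q;Q)_{a+b+ic}(Q;Q)_{(i+1)c}}{(Q;Q)_{a+ic}(Q;Q)_{b+ic}(Q;Q)_c}.$$

Put $t=Q^c$. Use $(Qz;Q)_c=(z;Q)_c(1-tz)/(1-z)$, and symmetrise by means of [M2, III (1.4)]:
$$\sum_{w\in\mathfrak S_n}w\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}=\prod_{i=1}^n\frac{1-t^i}{1-t}.$$
This gives

$$\mathrm{CT}\prod_i(x_i;Q)_a(Q/x_i;Q)_b\prod_{i\ne j}(x_i/x_j;Q)_c=n!\,\Pi(c)\prod_{i=1}^n\frac{1-t}{1-t^i}.\tag{10}$$

Written with infinite products, both sides are holomorphic in $t$ for $|t|<1$. They agree at $t=Q,Q^2,\dots$, hence everywhere. So we may take $c=K/2$, that is, $t=q^K$.

We have $(Q;Q)_{j/2}=(1-q)^{j/2}\{j\}!!$ for even $j$. For odd $j$ there is an extra factor $(\varpi/(1+q))^{1/2}$. In $\Pi(K/2)$ the powers of $1-q$ cancel, and each of the $m$ odd values of $i$ contributes $(1+q)/\varpi$. Thus

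$$\Pi(K/2)=\Big(\frac{1+q}\varpi\Big)^m\prod_{i=0}^{n-1}\frac{\{2a+2b+iK\}!!\,\{(i+1)K\}!!}{\{2a+iK\}!!\,\{2b+iK\}!!\,\{K\}!!}.\tag{11}$$

Apply Proposition 6 to $A_{n-1}\subset\mathbb R^n$, with $B=\{e_{2l-1}-e_{2l}\}_{l\le m}$ and
$$f=\prod_i(x_i;Q)_a(Q/x_i;Q)_b\prod_{i\ne j}(qx_i/x_j;Q)_k .$$
Here $\delta=\Delta(X)\prod_i x_i^{-(n-1)/2}$.

The positive system $\Psi_B^+$ corresponds to the order $1,3,5,\dots,6,4,2$, which has $\sum_{l\le m}(n-2l)$ inversions. So $\varepsilon(B)=(-1)^{mn}$, which cancels the sign in the definition of $\mathcal L$. Since $n!/(2^m\nu)=m!$, equations (9)–(11) give the stated formula.

The left side of the theorem is a finite sum, so we may let $q\to1$ termwise. For odd $n$ the prefactor tends to $2^mm!/n!=1/n!!$, which gives (1). ∎

### Proof of Theorem 2

The system $\Psi$ is $\Phi$, $A_1^n$, $D_n$ or $A_2$, so Proposition 6 applies. Write the right side of (2) as $C(B)\mathcal M(c)$. The Macdonald–Cherednik constant term theorem ([C], [M3, §5.8]) states that

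$$\mathrm{CT}\prod_{\alpha\in\Phi}(e^\alpha;Q)_{c_\alpha}=\mathcal M(c)\tag{12}$$

for $W$-invariant positive integers $c_\alpha$. With $t_\alpha=Q^{c_\alpha}$ and $T_\alpha=Q^{\rho_\alpha}$,

$$\mathcal M(c)=|W|\prod_{\alpha\in\Phi^+}\frac{(T_\alpha;Q)_\infty(QT_\alpha;Q)_\infty}{(t_\alpha T_\alpha;Q)_\infty(QT_\alpha/t_\alpha;Q)_\infty}.$$

If $\alpha^\vee=\sum n_i\alpha_i^\vee$ in simple coroots, then $T_\alpha=\prod t_{\alpha_i}^{n_i}$. Some $\alpha_i$ conjugate to $\alpha$ has $n_i\ge1$, so $T_\alpha/t_\alpha$ is a monomial with nonnegative exponents.

Both sides of (12) are therefore holomorphic for $|t_\alpha|<1$. The identity theorem, applied in one variable at a time, extends (12) to all real $c_\alpha>0$. Proposition 6 and (9) now give (2) and its version with $L_\eta$.

For (3), take all $c_\alpha=c=K/2$ and let $q\to1$. The number of positive coroots of height $j$ is $\#\{i:d_i>j\}$, and $|W|=\prod d_i$. So the limit of $\mathcal M(c)$ telescopes to
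$$\prod_i\frac{(d_ic)!}{c!\,((d_i-1)c)!}.$$
Each factor equals the corresponding ratio of double factorials in (3), multiplied by $2/\pi$ when $d_i$ is even. In types $A,D,E,G_2$, the table shows that exactly $M$ degrees are even. These factors therefore cancel the $(\pi/2)^M$ in the limit of $C(B)$. ∎

## 6. Proof of Theorem 3

### 6.1 Mean values and binomial series

In [CLWZ], constant terms are defined by expanding each $(1-e^\alpha)^u$ binomially. We first check that this agrees with the mean value.

For $0\le t<1$ and $|z|=1$, we have $|1-tz|\ge\frac12|1-z|$ and $|\arg(1-tz)|\le\pi/2$. By dominated convergence, the left side of (4) is the Abel sum of the binomial series.

Suppose also that $\prod_{\alpha\in\Psi^+}|1-e^\alpha|^{-\epsilon}$ is integrable for some $0<\epsilon<1$ with $\operatorname{Re}u\ge-\epsilon$. The coefficients of $(1-z)^{-\epsilon}$ are positive and dominate $|\binom uj|$ up to a constant. The Fourier coefficients of $\prod_{\alpha\in S}(1-te^\alpha)^{-\epsilon}$ stay bounded as $t\to1$. By monotone convergence, the binomial series then converges absolutely.

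This covers the whole range in (a) and (b), and the range $\operatorname{Re}u>-1/(n-1)$ in (c). In the rest of (c), the series is understood as an Abel sum.

### 6.2 The phase factor

Let $W$ be the Weyl group of $\Psi$, let $N=|\Psi^+|$, and let $\mathbb E$ denote the average over $w\in W$. Put
$$\xi(w)=\sum_{\alpha\in S}\operatorname{sgn}(w\alpha),\qquad \Theta(u)=\mathbb E\,e^{-\mathrm i\pi u\xi/2},$$
where $\operatorname{sgn}$ is $+1$ on positive roots and $-1$ on negative roots.

For $0<|\phi|<2\pi$ we have $\arg(1-e^{\mathrm i\phi})=\frac12(\phi-\pi\operatorname{sgn}\phi)$. Since $S$ is balanced, the linear terms cancel when this is summed over $wS$. So on the alcove $\{v:0<\langle\alpha,v\rangle<2\pi\text{ for all }\alpha\in\Psi^+\}$,

$$\mathbb E\prod_{\alpha\in S}(1-e^{w\alpha})^u=\Theta(u)\prod_{\alpha\in\Psi^+}|1-e^\alpha|^u .$$

Both sides are invariant under $W\ltimes2\pi Q^\vee$, so this holds almost everywhere. Multiplying by $f$ and taking means gives (4) with $\Theta(u)$ as the prefactor.

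For the longest element $w_0$ we have $\xi(w_0w)=-\xi(w)$. Hence $\Theta(u)=\mathbb E\,T_{|\xi|}(x)$, where $T_j$ is the Chebyshev polynomial. So $\Theta$ is a rational polynomial in $x$ with:

* degree $d=\max\xi$ and leading coefficient $2^d\Pr(\xi=d)$;
* value $1$ at $x=1$;
* the parity of $N=\sum(d_i-1)$, which is the parity of $M_0$.

### 6.3 Divisibility by $x^{M_0}$

In type $A$, this step concerns the multiplicity of the root $-1$ of the Eulerian polynomial of a tournament, studied in [CSS].

Since $e^{-\mathrm i\pi\xi(w)/2}=(-\mathrm i)^{\xi(1)}\det w$,

$$\Theta^{(j)}(1)=(-\mathrm i\pi/2)^j(-\mathrm i)^{\xi(1)}\,\mathbb E[\det(w)\,\xi^j].\tag{13}$$

The function $x(u)$ has a simple zero at $u=1$. It therefore suffices to show that, for any roots $\gamma_1,\dots,\gamma_j$ with $j<M_0$,
$$\sum_{w\in W}\det(w)\prod_{l=1}^j\operatorname{sgn}(w\gamma_l)=0 .$$

After conjugation, the $\gamma_l$ lie in a standard parabolic subsystem $\Psi_J$ with $|J|\le j$. Write $w=w'w''$, where $w''\in W_J$ and $w'$ is a minimal coset representative. Then $\operatorname{sgn}(w\gamma_l)=\operatorname{sgn}(w''\gamma_l)$. So the sum has the factor

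$$\sum_{w'}\det w'=\frac{W(t)}{W_J(t)}\Big|_{t=-1},\tag{14}$$

where $W(t)=\prod_i(1-t^{d_i})/(1-t)$ is the Poincaré polynomial. At $t=-1$, $W(t)$ vanishes to order $M_0$, while $W_J(t)$ vanishes to order at most $|J|<M_0$. So (14) is zero. Thus $\Theta=x^{M_0}P_S(x^2)$, and (4) is proved.

The variable $\xi$ has the same distribution as $\sum_{\alpha\in S}\operatorname{sgn}\langle\alpha,v\rangle$ for a standard Gaussian vector $v$. Two of these signs have correlation $1-2\angle(\alpha,\beta)/\pi$. In the simply laced case this is $\langle\alpha,\beta^\vee\rangle/3$ for distinct $\alpha,\beta\in S$. Balance then gives $\mathbb E\xi^2=N-2N/3=N/3$. Comparing coefficients of $u^2$ in $\Theta$ gives $M_0+2P_S'(1)=N/3$, as claimed.

### 6.4 The three evaluations

The products in (a)–(c) are the known values of the mean on the right of (4).

For (a), this is the Macdonald–Opdam formula [O], valid for $\operatorname{Re}u\ge0$. The mean is the Mellin transform of a positive measure, so by Landau's theorem its abscissa of convergence is a singularity. The product is holomorphic for $\operatorname{Re}u>-2/\max d_i$, so the formula extends to that range.

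For (b), it is the Morris integral [FW, §1]. For (c), the substitution $t_i=\sin^2(v_i/2)$ gives Selberg's integral with parameters $(a+b+\frac12,\,b+\frac12,\,c)$; see [M1] and [FW]. In both cases the integral converges on the stated range.

### 6.5 The polynomial in (b)

For each $i$, the balanced set $wS$ contains exactly $m$ roots of the form $e_j-e_i$. At most $i-1$ of these are positive. So $wS$ has at least $\binom{m+1}2$ negative roots, and $\xi\le N-m(m+1)=m^2$. Also $\xi(1)=\sum_{i<j}\tau_{ij}=m^2$. Hence $\deg P_S=(m^2-m)/2$.

We have $\Theta^{(m)}(1)=m!\,(-\pi/2)^mP_S(0)$. By (13),
$$m!\,P_S(0)=(-1)^{\binom m2}\,\mathbb E[\det(w)\,\xi^m].$$

Expand $\xi^m$ as a sum over $m$-tuples of pairs $i<j$. If a tuple misses two indices, transposing them shows that its term vanishes. The remaining tuples are the matchings $\{i_l<j_l\}_{l\le m}$ missing one index $i_0$, and each matching occurs $m!$ times.

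For such a matching, let $\sigma$ be the permutation $(i_1,j_1,\dots,i_m,j_m,i_0)$. The coset argument of §6.3, with $W_J=\mathfrak S_2^m$, gives

$$\sum_w\det(w)\prod_l\operatorname{sgn}\big(w(e_{i_l}-e_{j_l})\big)=\det(\sigma)\,2^m\,\frac{W(t)}{(1+t)^m}\Big|_{t=-1}=\det(\sigma)\,2^mm!.$$

The sum over matchings of $\det(\sigma)\prod_l\tau_{i_lj_l}$ is the Pfaffian of $(\tau_{ij})$ bordered by a column of ones. This Pfaffian equals $(-1)^{\binom m2}n$ by [CLWZ, Proposition 3.2]. Therefore
$$P_S(0)=\frac{2^mm!\,n}{n!}=\frac1{(n-2)!!}.$$

### 6.6 The polynomials in (c)

The two roots of $S$ supported on a given pair of indices have the form $\epsilon e_i\pm e_j$, for a unique ordering $(i,j)$ and sign $\epsilon$. Draw an arc $i\to j$ with sign $\epsilon$. Balance says that the signs leaving each vertex sum to zero, so all outdegrees are even.

In the Gaussian model,
$$\xi=2\sum_i\operatorname{sgn}(v_i)\,Y_i,$$
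where $Y_i$ is the sum of the signs of the arcs $i\to j$ with $|v_j|<|v_i|$. Thus $|Y_i|$ is at most half the outdegree of $i$. Moreover $Y_i=0$ when $|v_i|$ is the largest or the smallest of the $|v_j|$.

For $n=4$ this gives $\xi\le4$. So $P_S=1$ and $\Pr(\xi=4)=1/16$.

For $n=5$ we know that $P_S(1)=1$ and $P_S'(1)=4/3$. There are two cases.

*All outdegrees are 2.* This holds for the signatures of [CLWZ, Lemma 7.1]. Then $\xi\le6$, so $\deg P_S\le1$ and $P_S=(4y-1)/3$.

*Some vertex, say 5, has outdegree 4.* The other four vertices carry a balanced set for $D_4$, and they form a 3-cycle together with a sink. So $\xi\le8$, with equality exactly when all of the following hold. Each probability is conditional on the preceding events.

1. The $D_4$ part of $\xi$ equals $4$. This has probability $1/16$.
2. The two smallest of $|v_1|,\dots,|v_4|$ belong to equally signed arcs from vertex 5. This has probability $1/3$, because rotating the 3-cycle cyclically permutes the three splittings of $\{1,2,3,4\}$ into pairs, and preserves the $D_4$ part up to sign changes of the $v_i$.
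3. The value $|v_5|$ is the median of the five, and $v_5$ has the required sign. This has probability $1/10$.

The coefficient of $y^2$ in $P_S$ is thus $2^8/480=8/15$. The values of $P_S(1)$ and $P_S'(1)$ then give $P_S=(3+4y+8y^2)/15$. ∎
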